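\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Pw}{\tilde{\mathbb P}_w}
\newcommand{\Ew}{\tilde{\mathbb E}_w}
\newcommand{\Vw}{\tilde{\mathbb V}_w}
\newcommand{\inS}{\overset{S_N}{\leadsto}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{\Large A Short Proof of the Volume Estimates\\ for the IIIC in 2D Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-14mm}

\begin{quote}
{\footnotesize
{\bf Abstract:}
Chayes and Nolin found the order of the mean, and bounded the variance, of the volume of the {\it inhomogeneous incipient infinite cluster} in a box of size $N$. We give a short proof of their theorem. One union bound shows that, outside an event of probability $O(N^{-4})$, each of the volumes they consider is {\it equal} to a sum of one--arm indicators with a common radius. The moments of such a sum follow from monotonicity and independence. The argument also reduces the factor $N^{2\epsilon}$ in their variance bound to $\log^2 N$.
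}
\end{quote}

\section{Introduction}

In 1987, Chayes, Chayes and Durrett \cite{CCD} produced an infinite cluster of zero density by letting the percolation parameter decrease to threshold with the distance $r$ from the origin:
\begin{equation}
p(r) \cong p_c + r^{-\lambda}.
\end{equation}
In the plane such a cluster, the {\it inhomogeneous incipient infinite cluster} (IIIC), is present when $\lambda<1/\nu$, where $\nu$ is the correlation length exponent. Its local structure was studied by J\'arai \cite{J}. Its volume was determined by Chayes and Nolin \cite{CN} using Kesten's near--critical theory \cite{Ke2}. When critical exponents exist, as they do for the triangular site model \cite{LSW}, \cite{SW}, their theorem gives the IIIC the scale dimension $2-\beta\lambda$.

The proof in \cite{CN} is the only one we know of. For the mean, it attaches each site to infinity, and separately to the origin, by a circuit and a sequence of crossings of increasing size. For the variance, it truncates at a radius that depends on the site, cuts out a central box, decouples that box by conditioning on circuits, and treats nearby pairs by a dyadic decomposition with a third arm. The computation is then adapted to the conditioned cluster of the origin.

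This note proves the same theorem, from the same facts about uniform percolation, without those steps. We truncate {\it first}, at a single radius $m$ that exceeds every correlation length in the box by a logarithmic factor. A union bound excludes dual paths of diameter $m$, so a site that is connected to distance $m$ belongs to the large cluster. Only local increasing events remain, and these can be compared directly with a uniform system. The two volumes in the theorem are then handled by one computation.

The ingredients have precedents. Replacing a connection to infinity by an arm somewhat longer than the correlation length is taken from the variance estimate of \cite{CN}; see also \cite{BN}. That a box contains just one cluster of more than logarithmic diameter is familiar from the supercritical phase \cite{PP}, and related near--critical arguments appear in \cite{BKN}. Nolin \cite{N1} uses a similar union bound to localize the front in gradient percolation. Bounding second moments by arms in disjoint boxes is standard \cite{Ke1}, \cite{BCKS}. Our point is that, with one common radius, these devices suffice for the whole theorem.

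\section{Setup and Statement of Theorems}

\subsection{Setting}

As in \cite{CN}, the model is any of the planar site or bond models covered by Kesten's theory \cite{Ke2}. The notation is adapted to the square and triangular lattices, with axes chosen so that sites have integer coordinates.\footnote{On other lattices, read $\partial S_n(x)$ as the set of sites of $S_n(x)$ with a neighbor outside. The radii and diameters below then shift by bounded amounts, which affects only the constants.} Distances and diameters are measured in the sup norm $\|\cdot\|$ for these axes. We write $S_n(x)$ for the rhombus $\{z:\|z-x\|\le n\}$, and also for its set of sites; its boundary is $\partial S_n(x)$, and $S_n=S_n(0)$. An occupied connection is denoted by $\leadsto$, and one that stays in $S_N$ by $\inS$. The letters $c,C$ stand for positive finite constants that depend only on the lattice and on the exponent $w$ below. By $f\asymp g$ we mean $cg\le f\le Cg$, and by $f\approx g$ that $\log f/\log g\to1$.

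A {\it dual path} is a path on the dual lattice crossing only vacant bonds or, in site models, a path of vacant sites on the matching lattice. We use planar duality (\cite{Ke0}, Ch.~2) in two forms. First, a finite cluster is surrounded by a dual circuit. Second, for any two distinct clusters of the configuration restricted to $S_N$, there is a dual path in $S_{N+1}$ that meets every curve joining them in the rhombus $S_N$.

Let $\mathbb P_p$ be the measure with uniform density $p$, let $P_\infty(p)=\mathbb P_p(0\leadsto\infty)$, and put
\[
\pi(t)=\mathbb P_{p_c}(0\leadsto\partial S_{\lfloor t\rfloor})\quad (t\ge1),\qquad \pi(t)=1\quad(0\le t<1).
\]
This function is non--increasing and obeys the bound of van den Berg and Kesten \cite{BK}, in its block form:
\begin{equation}
\label{half}
s\,\pi^2(s)\le C\,t\,\pi^2(t)\qquad(1\le s\le t).
\end{equation}
The derivation is recalled in the Appendix. In particular, changing $t$ by a bounded factor changes $\pi(t)$ by a bounded factor; we use this without comment. Also, for $0<a\le1$, $j\in\{1,2\}$ and $R\ge1$,
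\begin{equation}
\label{sum}
\sum_{x\in S_R}\pi^j(\|x\|^a)\le C R^2\pi^j(R^a).
\end{equation}
Indeed, by Eq.(\ref{half}) each of the $O(r)$ sites of norm $r\ge1$ contributes at most $C(R/r)\pi^j(R^a)$, and the origin contributes at most a constant times as much as its neighbors.

\subsection{Correlation Lengths}

For $p>p_c$, let $\tau^*_{u,v}(p)$ be the probability that a dual path joins $u$ to $v$, and let $\tau_n^*(p)$ be its maximum when $u$ is the dual origin and $\|v\|$ is within a lattice spacing of $n$. The correlation length is defined by $[\tau_n^*(p)]^{1/n}\to e^{-1/\xi(p)}$. It decreases continuously from $\infty$ to $0$ on $(p_c,1]$. Since $\tau^*$ is supermultiplicative by the FKG inequality (cf.~\cite{Gr}, \S6.2), we have
\begin{equation}
\label{apriori}
\tau^*_{u,v}(p)\le Ce^{-\|u-v\|/\xi(p)}\qquad\text{whenever }\xi(p)\ge1 .
\end{equation}
The one substantial input, here as in \cite{CN}, is Kesten's comparison of the uniform model with the critical one (\cite{Ke2}, Theorems 1 and 2; see also \cite{N2}, \cite{DMT}). Uniformly in $p\in(p_c,1]$,
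\begin{equation}
\label{kesten}
\mathbb P_p(0\leadsto\partial S_n)\le C\pi(n)\quad\text{for }n\le\xi(p),
\qquad\quad P_\infty(p)\asymp\pi(\xi(p)).
\end{equation}
Kesten states this with a length $L(p)$ defined by crossing probabilities. The conversion to $\xi(p)$ is also recalled in the Appendix.

\subsection{Description of the Model}

Fix $w\in(0,1)$ and define the decreasing function $p(r)\in(p_c,1]$ by
\begin{equation}
\xi(p(r))=r^w\qquad(r\ge0).
\end{equation}
Under $\Pw$, the site $z$ (or the bond with midpoint $z$) is occupied with probability $p(\|z\|)$, independently of all others. Means and variances are denoted by $\Ew$ and $\Vw$. Set
\begin{gather*}
\Psi_N=\#\{x\in S_N: x\leadsto\infty\},\qquad
\Phi_N=\#\{x\in S_N: x\inS 0\},\\
I_N=\sum_{x\in S_N}P_\infty\big(p(\|x\|)\big).
\end{gather*}

\begin{theorem}
\label{main}
The following hold as $N\to\infty$.
\begin{enumerate}[(i)]
\item $\Ew(\Psi_N)\asymp\Ew(\Phi_N)\asymp I_N\asymp N^2\pi(N^w)$.
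\item We have
\begin{equation}
\label{var}
\Vw(\Psi_N)\le C(\log N)^2N^{2+2w}\pi^2(N^w)=o(I_N^2),
\end{equation}
and $\Psi_N/\Ew(\Psi_N)\to1$ in $L^2$.
\end{enumerate}
Moreover $\Pw(0\leadsto\infty)>0$. Under $\Pw(\,\cdot\mid0\leadsto\infty)$, the mean of $\Phi_N$ is $\asymp I_N$, its variance obeys the bound in Eq.(\ref{var}), and $\Phi_N$ divided by its mean tends to $1$ in $L^2$.
\end{theorem}

\begin{remark}
This is Theorem 2.1 of \cite{CN} (arXiv numbering), except that there the factor $C(\log N)^2$ is the larger $C_{2\epsilon}N^{2\epsilon}$, with $\epsilon>0$ arbitrary. Since $\pi(N^w)\asymp P_\infty(p(N))$, their dimension formula follows at once.
\end{remark}

\begin{corollary}
If $\xi(p)\approx(p-p_c)^{-\nu}$ and $P_\infty(p)\approx(p-p_c)^\beta$ as $p\downarrow p_c$, then $\Ew(\Psi_N)\approx N^{2-\beta\lambda}$ with $\lambda=w/\nu$.
\end{corollary}

\section{Proofs}

Let $m(R)=\lceil 9R^w\log R\rceil$. Since $w<1$, we may take $N$ so large that $m(R)\le R/4$ for all $R\ge2N$. The truncation radius is
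\[
m=m(2N),\qquad\text{so that}\qquad N^w\le m\le N/2 .
\]

\begin{lemma}
\label{local}
There is an event $\mathcal G$ with $\Pw(\mathcal G^c)\le CN^{-4}$ on which, for every $x\in S_N$:
\begin{enumerate}[(a)]
\item $x\leadsto\infty$ if and only if $x\leadsto\partial S_m(x)$;
\item provided $0\leadsto\infty$, we have $x\inS0$ if and only if $x\inS\partial S_m(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the event that, for every integer $R\ge2N$, all dual paths in $S_R$ have diameter less than $m(R)$. In $S_R$ the density is at least $p(R)$, and $\xi(p(R))=R^w$. Summing Eq.(\ref{apriori}) over pairs of dual sites in $S_R$ therefore gives
\[
\Pw(\mathcal G^c)\le\sum_{R\ge2N}CR^4e^{-m(R)/R^w}\le C\sum_{R\ge2N}R^{-5}\le CN^{-4}.
\]
Now assume that $\mathcal G$ occurs.

(a) Suppose that $x\leadsto\partial S_m(x)$ but the cluster of $x$ is finite. Take a dual circuit $\gamma$ around this cluster, and the least integer $R\ge2N$ with $\gamma\subset S_R$. If $R=2N$, then $\diam\gamma\ge m=m(R)$. If $R>2N$, then $\gamma$ surrounds $x\in S_N$ and leaves $S_{R-1}$, so $\diam\gamma\ge R-1-N\ge R/4\ge m(R)$. Both cases contradict $\mathcal G$. The other implication is trivial.

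(b) Here clusters are those of the configuration restricted to $S_N$. If $0\leadsto\infty$, the cluster of $0$ has diameter at least $N\ge2m$, so each of its sites $x$ satisfies $x\inS\partial S_m(x)$. For the converse, it suffices to show that there cannot be two clusters of diameter at least $m$. If there were, a dual path in $S_{N+1}\subset S_{2N}$ would separate them in $S_N$. By $\mathcal G$, this path lies in a rhombus $Q$ with sides parallel to the axes and of length less than $m$. But the region $S_N\setminus Q$ is connected, and it meets both clusters because neither fits in $Q$. So the path does not separate them.
\end{proof}

The lemma leads us to the truncated volumes
\[
\Psi'_N=\#\{x\in S_N:x\leadsto\partial S_m(x)\},\qquad
\Phi'_N=\#\{x\in S_N:x\inS\partial S_m(x)\}.
\]

\begin{lemma}
\label{moments}
If $X$ is either $\Psi'_N$ or $\Phi'_N$, then
\[
\Ew(X)\asymp N^2\pi(N^w)\qquad\text{and}\qquad\Vw(X)\le CN^2m^2\pi^2(N^w).
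\]
\end{lemma}

\begin{proof}
We first claim that, for every site $x$ and integer $n\ge0$,
\begin{equation}
\label{arm}
\Pw(x\leadsto\partial S_n(x))\le C\pi\big(\min\{n,\|x\|^w\}\big).
\end{equation}
Let $k=\min\{n,\lfloor\|x\|^w/2\rfloor\}$. As $k\le\|x\|/2$, the density in $S_k(x)$ is at most $q=p(\|x\|/2)$, and $\xi(q)=(\|x\|/2)^w\ge k$. By Eq.(\ref{kesten}), the left side of Eq.(\ref{arm}) is thus at most $\mathbb P_q(0\leadsto\partial S_k)\le C\pi(k)$, which proves the claim.

Let $A_x$ be the event that $x$ is counted by $X$. It is determined by the configuration in $S_m(x)$, and it implies $x\leadsto\partial S_m(x)$. As $m\ge N^w$, Eqs.(\ref{arm}) and (\ref{sum}) give $\Ew(X)\le CN^2\pi(N^w)$. If $x\in S_{N/2}$, then $S_m(x)$ lies in $S_N$, where the density is at least $p(N)$. Hence, by Eq.(\ref{kesten}),
\begin{equation}
\label{lower}
\Pw(A_x)\ge\mathbb P_{p(N)}(0\leadsto\partial S_m)\ge P_\infty(p(N))\ge c\,\pi(N^w),
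\end{equation}
and summing over $S_{N/2}$ gives the lower bound on the mean.

For the variance, let $x,y\in S_N$ and $d=\|x-y\|$. If $d>2m$, then $A_x$ and $A_y$ are independent. If $0<d\le2m$, they imply arms in the disjoint boxes of radius $\lfloor d/3\rfloor$ around $x$ and $y$. By independence, Eq.(\ref{arm}) and the inequality $ab\le a^2+b^2$,
\[
\Pw(A_x\cap A_y)\le C\big[\pi^2(d)+\pi^2(\|x\|^w)+\pi^2(\|y\|^w)\big],
\]
and this also holds for $d=0$, since $\pi(0)=1$. We sum over the pairs with $d\le2m$ and apply Eq.(\ref{sum}) twice:
\begin{align*}
\Vw(X)&\le CN^2\sum_{z\in S_{2m}}\pi^2(\|z\|)+Cm^2\sum_{x\in S_N}\pi^2(\|x\|^w)\\
&\le CN^2m^2\big[\pi^2(2m)+\pi^2(N^w)\big].
\end{align*}
Finally, $\pi(2m)\le\pi(N^w)$.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}.}
Lemma \ref{local}(a), Eq.(\ref{lower}) at $x=0$ and Eq.(\ref{half}) give
\[
\Pw(0\leadsto\infty)\ge c\,\pi(N^w)-CN^{-4}\ge cN^{-w/2}-CN^{-4}.
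\]
The right side is positive for large $N$, so $\Pw(0\leadsto\infty)$ is a positive constant.

Now let $(Z,X,\mathbb Q)$ be either of the triples
\[
\big(\Psi_N,\ \Psi'_N,\ \Pw\big),\qquad\big(\Phi_N,\ \Phi'_N,\ \Pw(\,\cdot\mid0\leadsto\infty)\big),
\]
and put $M=\Ew(X)$. In both cases $\mathbb Q\le C\,\Pw$, and Lemma \ref{local} says that $Z=X$ on $\mathcal G$, $\mathbb Q$--almost surely. Off $\mathcal G$ we have $|Z-M|\le|S_N|$. Therefore
\begin{align*}
\mathbb V_{\mathbb Q}(Z)+\big(\mathbb E_{\mathbb Q}(Z)-M\big)^2
=\mathbb E_{\mathbb Q}\big[(Z-M)^2\big]
&\le C\,\Vw(X)+CN^4\,\Pw(\mathcal G^c)\\
&\le CN^2m^2\pi^2(N^w),
\end{align*}
by the two lemmas and the bound $m\pi^2(N^w)\ge c$ from Eq.(\ref{half}). As $m\le CN^w\log N$, this is the asserted variance estimate. Since $M\asymp N^2\pi(N^w)$, the right side is also at most $C(m/N)^2M^2=o(M^2)$. Hence $\mathbb E_{\mathbb Q}(Z)/M\to1$, and $Z/\mathbb E_{\mathbb Q}(Z)\to1$ in $L^2(\mathbb Q)$.

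It remains to show that $I_N$ and the unconditioned mean of $\Phi_N$ are of order $N^2\pi(N^w)$. For the lower bounds, use
\[
I_N\ge|S_N|\,P_\infty(p(N)),\qquad
\Ew(\Phi_N)\ge\Pw(0\leadsto\infty)\,\Ew(\Phi_N\mid0\leadsto\infty).
\]
For the upper bounds, the site $x$ contributes at most $C\pi(\|x\|^w)$ to each quantity: to $I_N$ by Eq.(\ref{kesten}), and to $\Ew(\Phi_N)$ by Eq.(\ref{arm}) with $n=\|x\|$. Eq.(\ref{sum}) completes the proof.
\qed

\section{Appendix}

Eqs.(\ref{half}) and (\ref{kesten}) concern only the uniform model, and they are background in \cite{CN} as well. So that nothing above rests on that paper, we recall how they follow from the classical statements. Neither argument is new. The first is the block version of (3.15) in \cite{BK}, as indicated in \cite{CN}; the second is essentially the one in the appendix of \cite{CN}.

\medskip
\noindent{\it Derivation of Eq.(\ref{half}).}
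Let $s<t$ be positive integers and put $\pi(s|t)=\mathbb P_{p_c}(\partial S_s\leadsto\partial S_t)$. The Russo--Seymour--Welsh theory gives $\pi(t)\ge c\,\pi(s)\pi(s|t)$, and shows that at $p_c$ the box $S_t$ is crossed horizontally with probability at least $c$ (see \cite{Ke1}, \cite{N2}). Cover the middle line of $S_t$ by the interiors of $O(t/s)$ boxes $S_s(z)$ centered on it. A crossing enters one of these, and then contains two disjoint paths from $\partial S_s(z)$ to $\partial S_t(z)$. By the BK inequality,
\[
c\le C\,\frac ts\,\pi^2(s|t)\le C\,\frac{t\,\pi^2(t)}{s\,\pi^2(s)}.
\]
Rounding extends this to real $s$ and $t$.
\qed

\medskip
\noindent{\it Derivation of Eq.(\ref{kesten}).}
If $\xi(p)<1$, then $P_\infty(p)\ge P_\infty(p(1))>0$ and there is nothing to prove. So let $\xi=\xi(p)\ge1$. Theorems 1 and 2 of \cite{Ke2} give Eq.(\ref{kesten}) with $\xi$ replaced by $L=L(p)$, the least scale at which occupied box crossings have probability at least $1-\delta$, for a small fixed $\delta$. It suffices to show that $L\asymp\xi$. Indeed, then $\pi(L)\asymp\pi(\xi)$, and for $n\le\xi$ we get $\mathbb P_p(0\leadsto\partial S_n)\le C\pi(\min\{n,L\})\le C\pi(n)$.

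We use the two basic properties of $L$ (\cite{Ke2}, \cite{N2}). A $3n\times n$ parallelogram has a short--way dual crossing with probability at most $Ce^{-cn/L}$, and a $3L\times L$ parallelogram has a long--way dual crossing with probability at least $c$. For large $n$, a dual path from the dual origin to distance $2n$ crosses one of four $3n\times n$ parallelograms the short way. So $\tau^*_{2n}\le Ce^{-cn/L}$, and $\xi\le CL$. Conversely, long--way dual crossings of $O(n/L)$ overlapping $3L\times L$ parallelograms, alternately horizontal and vertical, link up into a dual path in $S_{2n}$ of diameter at least $n$. The FKG inequality and Eq.(\ref{apriori}) give $e^{-Cn/L}\le Cn^4e^{-n/\xi}$, and letting $n\to\infty$ yields $L\le C\xi$.
\qed

\end{document}
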